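\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Fast swap regret minimization without restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page, self-contained proof that $\eps T$ swap regret over $n$ actions is achievable in $T=(\log(n)/\eps)^{O(1/\eps)}$ rounds, a theorem of Peng and Rubinstein and of Dagan, Daskalakis, Fishelson and Golowich. The earlier proofs arrange copies of an external regret algorithm in a tree and freeze and restart them on a schedule. We need no tree, no schedule and no external regret theorem. Our algorithm runs one update rule at $O(1/\eps)$ different step sizes and plays the average. A single potential argument shows that each copy earns almost as much as any swap of the next slower copy.

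The algorithm does not use the horizon or the current time, and its guarantee holds on every long enough interval. In games, it gives time-invariant uncoupled dynamics whose average over any such interval is an $\eps$-correlated equilibrium.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We revisit a basic problem of online learning. On each day $t$, a learner announces a distribution $p_t$ over $n$ actions, an adversary answers with a reward vector $r_t\in[0,1]^n$, and the learner earns $\langle p_t,r_t\rangle$. The learner's \emph{external regret} is its shortfall against the best single action. Multiplicative weights update (MWU) brings it down to $\eps T$ after $T=O(\log(n)/\eps^2)$ days~\cite{LW94}. \emph{Swap regret} is more demanding, since each action $i$ may be given its own replacement $\phi(i)$:
\begin{align*}
\texttt{swap-regret}:=\max_{\phi:[n]\to[n]}\ \sum_{t\in[T]}\sum_{i\in[n]}p_t(i)\big(r_t(\phi(i))-r_t(i)\big).
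\end{align*}

The algorithm of Blum and Mansour~\cite{BM07} reaches swap regret $\eps T$ after $O(n\log(n)/\eps^2)$ days. Peng and Rubinstein~\cite{PR24}, and independently Dagan, Daskalakis, Fishelson and Golowich~\cite{DDFG24}, showed that for constant $\eps$, a number of days polylogarithmic in $n$ is enough. We give a simpler proof of their theorem, in the following form.

\begin{restatable}[Swap regret minimization]{theorem}{mainThm}
\label{thm:main}
Fix $n\ge2$ and $\eps\in(0,1]$, and put
\[
T_0:=\left(\frac{18\ln(en/\eps)}{\eps}\right)^{\lceil2/\eps\rceil}\le(\log(n)/\eps)^{O(1/\eps)}.
\]
Some deterministic algorithm, using $O(n/\eps)$ arithmetic operations per day, has swap regret at most $\eps T$ on every interval of $T\ge T_0$ days, for every sequence of rewards in $[0,1]^n$.
\end{restatable}

The interval $[T]$ gives the main theorem of~\cite{PR24} (their Theorem~1.1; for $n=1$ there is no regret). Their proof takes $(16\log(n)/\eps^2)^{2/\eps}$ days, so the base of the power also improves slightly, from $O(\log(n)/\eps^2)$ to $O(\log(n/\eps)/\eps)$.

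The idea is that \emph{a swap cannot speed up a slow learner}. We run $d$ learners, called threads, with step sizes $\delta,\delta^2,\ldots,\delta^d$, and play their average. Thread $k+1$ moves by at most $\delta^{k+1}$ per day in total variation, and so does its image under any $\phi$. Thread $k$ is fast enough to keep up with any sequence this slow. Hence thread $k$, as played, earns nearly as much as thread $k+1$ after the swap. This pays for every swapped thread except the fastest, which has weight only $1/d$.

The shortest earlier proof that we know is the one in~\cite[Section~1.3]{DDFG24}. It has three components:
\begin{enumerate}
\item the external regret bound of MWU, which is proved by a potential argument;
\item a tree of MWU instances, which are frozen over blocks of days, updated on block averages, and restarted;
\item a best-in-hindsight benchmark for each level of the tree, used to bound the level's reward from below and the swapped reward of the adjacent level from above.
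\end{enumerate}
Our proof has no counterpart of the second or the third component. We carry out a potential argument of the first kind with a swapped thread in place of the fixed action, and then add up over the threads. The only outside fact used is $\ln(1+x)\ge x-x^2$.

\subsection*{Game Theory}

Learners with low swap regret approach the set of correlated equilibria when they play against each other~\cite{FV97,BM07}. Our update is the same on every day, so the players need no clock, and the averaging may begin at any time.

\begin{restatable}[Uncoupled dynamics]{corollary}{dynamicsCor}
\label{cor:dynamics}
Fix $n\ge 2$ and $\eps\in(0,1]$. Normal-form games with $n$ actions per player admit deterministic, time-invariant uncoupled dynamics in which the average play over every interval of at least $T_0$ days is an $\eps$-correlated equilibrium.
\end{restatable}

\subsection{Related work}

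\paragraph{Multi-scale algorithms}
The closest works are~\cite{PR24,DDFG24}. From them we take the idea of mixing uniformly over geometrically spaced time scales, so that contributions of neighboring scales cancel. Their schedule of freezes and restarts reappears in work on calibration~\cite{Pen25,FGMS25} and on combinatorial bandits~\cite{KPMP26}. It has an advantage that we give up: as shown in~\cite{DDFG24}, it accepts an arbitrary external regret algorithm as a black box. Both~\cite{PR24} and~\cite{DDFG24} also prove lower bounds, which we do not revisit.

\paragraph{Tracking a moving comparator}
Each of our threads is a linearized version of the fixed-share algorithm of Herbster and Warmuth~\cite{HW98}. It can also be read as discrete replicator dynamics with mutation~\cite{HS98}. The linear update and its analysis through $\ln(1+x)\ge x-x^2$ follow the Prod algorithm of~\cite{CMS07}. Regret bounds in terms of the total variation traveled by a comparator are due to~\cite{HW01,CGLS12}, and our potential argument is a short version of theirs. Geometric grids of step sizes are common in that literature, where a master algorithm learns which one to follow (e.g.~\cite{ZLZ18}). What is new here, as far as we know, is to use the swapped play of one tracking algorithm as the comparator of a faster one, and to obtain swap regret from this alone.

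\paragraph{Other averaging arguments}
Fishelson and Mohri~\cite{FM26} recently replaced the tree by harmonic weights in high-dimensional calibration. Their calibration guarantee on $[0,1]^n$ takes $n^{O(1/\eps)}$ days, which is polynomial rather than polylogarithmic in $n$. The cancellation at the end of our proof resembles the construction of expected fixed points in~\cite{ZAFS24}, which averages the iterates of one known map $\phi$.

\section{Preliminary}
\label{sec:pre}

\paragraph{Notation}
We write $[n]$ for $\{1,\ldots,n\}$ and $\Delta_n$ for the probability simplex in $\R^n$. For $x\in\R^n$ and $\phi:[n]\to[n]$, the vector $x\circ\phi$ has entries $x(\phi(i))$. In the expression $(\log(n)/\eps)^{O(1/\eps)}$, the logarithm is binary and the base of the power is understood to be at least $2$.

\subsection{Online learning}

The swap regret on an interval $I$ of consecutive days is
\[
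\max_{\phi:[n]\to[n]}\ \sum_{t\in I}\langle p_t,\ r_t\circ\phi-r_t\rangle .
\]
Our algorithm is deterministic and our bounds hold for each reward sequence. They therefore hold against the strong adaptive adversary of~\cite{PR24}, who sees $p_t$ before choosing $r_t$. Rewards in $[0,B]$ are handled by dividing by $B$, which multiplies the regret bound by $B$.

\subsection{Correlated equilibria}

Consider a game with $m$ players, each with action set $[n]$, in which player $i$ has utility $u_i:[n]^m\to[0,1]$.

\begin{definition}[$\eps$-correlated equilibrium]
We call a distribution $\D$ on $[n]^m$ an $\eps$-correlated equilibrium when
$\E_{a\sim\D}[u_i(\phi(a_i);a_{-i})-u_i(a_i;a_{-i})]\le\eps$
for all $i\in[m]$ and all $\phi:[n]\to[n]$.
\end{definition}

\subsection{Useful tools}

\begin{fact}
\label{fact:log}
If $x\ge-1/2$, then $\ln(1+x)\ge x-x^2$.
\end{fact}

Indeed, the difference of the two sides vanishes at $0$, and its derivative $x(1+2x)/(1+x)$ has the sign of $x$ for $x>-1/2$.

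\section{Multi-speed MWU}
\label{sec:main}

This section contains the whole proof of the main theorem.

\mainThm*

Algorithm~\ref{algo:speed} keeps $d$ distributions $q_{1,t},\ldots,q_{d,t}$, one per thread. Each day, thread $k$ forms a target $v_{k,t}$ by shifting mass toward the actions that beat its own average and mixing in a little of the uniform distribution. It then moves a $\delta^k$ fraction of the way to this target.

\begin{algorithm}[!htbp]
\caption{Multi-speed MWU}
\label{algo:speed}
\begin{algorithmic}[1]
\State {\bf Parameters} $d$ (number of threads), $\delta\in(0,1/2]$ (ratio of step sizes)
\State Start every $q_{k,1}$ ($k\in[d]$) at the uniform distribution on $[n]$
\For{$t=1,2,\ldots$}
\State Play $p_t=\frac1d\sum_{k\in[d]}q_{k,t}$ and receive $r_t\in[0,1]^n$
\State For all $k\in[d]$ and $j\in[n]$, set
\begin{align*}
v_{k,t}(j)&=(1-\delta)\,q_{k,t}(j)\big(1+r_t(j)-\langle q_{k,t},r_t\rangle\big)+\delta/n,\\
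q_{k,t+1}(j)&=(1-\delta^k)\,q_{k,t}(j)+\delta^k\,v_{k,t}(j)
\end{align*}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}
Let $L=\ln(n/\delta)$. Fix a swap function $\phi$ and an interval $I$ of $T\ge\delta^{-d}$ days. We show that
\begin{align}
\sum_{t\in I}\langle p_t,\ r_t\circ\phi-r_t\rangle\le\frac Td+(2L+3)\delta T. \label{eq:goal}
\end{align}

{\bf One thread.} Fix $k,t$ and write $g(j)=r_t(j)-\langle q_{k,t},r_t\rangle$. If $q_{k,t}\in\Delta_n$, then $|g(j)|\le1$ and $\langle q_{k,t},g\rangle=0$, so $v_{k,t}$ is a distribution with all entries at least $\delta/n$. By induction on $t$, so is every $q_{k,t}$. Thus
\[
\ell_{k,t}(j):=\ln\big(1/q_{k,t}(j)\big)\in[0,L].
\]
For an action $j$, put $z=(1-\delta)(1+g(j))-1\in[-1,1]$. Then
\begin{align}
\ell_{k,t}(j)-\ell_{k,t+1}(j)\ \ge\ \ln(1+\delta^kz)\ \ge\ \delta^k(z-\delta^k)\ \ge\ \delta^k\big(g(j)-3\delta\big). \label{eq:one}
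\end{align}
The first step drops the term $\delta/n$ from $v_{k,t}(j)$. The second is Fact~\ref{fact:log} with $z^2\le 1$. The third uses $z\ge g(j)-2\delta$ and $\delta^k\le\delta$.

{\bf Two neighboring threads.} For $k\in[d-1]$, define the potential
\[
\Psi_{k,t}:=\langle q_{k+1,t},\ \ell_{k,t}\circ\phi\rangle\in[0,L].
\]
We have
\begin{align}
&\langle q_{k+1,t},\,r_t\circ\phi\rangle-\langle q_{k,t},\,r_t\rangle\notag\\
&\qquad\le3\delta+\delta^{-k}\,\langle q_{k+1,t},\ \ell_{k,t}\circ\phi-\ell_{k,t+1}\circ\phi\rangle\notag\\
&\qquad=3\delta+\delta^{-k}(\Psi_{k,t}-\Psi_{k,t+1})+\delta\,\langle v_{k+1,t}-q_{k+1,t},\ \ell_{k,t+1}\circ\phi\rangle\notag\\
&\qquad\le(L+3)\delta+\delta^{-k}(\Psi_{k,t}-\Psi_{k,t+1}). \label{eq:two}
\end{align}
The first step is Eq.~\eqref{eq:one} at $j=\phi(i)$, averaged over $i\sim q_{k+1,t}$. The second substitutes $q_{k+1,t}=q_{k+1,t+1}-\delta^{k+1}(v_{k+1,t}-q_{k+1,t})$ in the inner product with $\ell_{k,t+1}\circ\phi$. The third uses $\ell_{k,t+1}\in[0,L]^n$.

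{\bf All threads.} Pair each swapped thread with its faster neighbor:
\begin{align*}
d\,\langle p_t,\ r_t\circ\phi-r_t\rangle
=\Big(\langle q_{1,t},r_t\circ\phi\rangle-\langle q_{d,t},r_t\rangle\Big)
+\sum_{k\in[d-1]}\Big(\langle q_{k+1,t},r_t\circ\phi\rangle-\langle q_{k,t},r_t\rangle\Big).
\end{align*}
Now sum over $t\in I$. The first bracket contributes at most $T$. Since Eq.~\eqref{eq:two} telescopes, each of the other brackets contributes at most $(L+3)\delta T+\delta^{-k}L$, and $\delta^{-k}\le\delta^{1-d}\le\delta T$. Dividing by $d$ gives Eq.~\eqref{eq:goal}.

It remains to choose the parameters. Let $\lambda=\ln(en/\eps)\ge1$, $d=\lceil2/\eps\rceil$ and $\delta=\eps/(18\lambda)$, so that $\delta^{-d}=T_0$. Then $L=\lambda-1+\ln(18\lambda)\le2\lambda+1$, and hence $2L+3\le9\lambda$. Each of the two terms in Eq.~\eqref{eq:goal} is therefore at most $\eps T/2$. Also $\lambda\le(1+\ln n)/\eps$, so $T_0\le(36\log(n)/\eps^2)^{3/\eps}\le(\log(n)/\eps)^{O(1/\eps)}$. A day costs $O(nd)=O(n/\eps)$ arithmetic operations.
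\end{proof}

\section{Applications}
\label{sec:application}

We finish with the consequence for repeated play.

\dynamicsCor*

\begin{proof}
Each player $i$ runs Algorithm~\ref{algo:speed} with the parameters above. On day $t$ it plays $p_{i,t}$ and uses the rewards
\[
r_{i,t}(j)=\E_{a_{-i}\sim p_{-i,t}}[u_i(j;a_{-i})],
\]
where $p_{-i,t}$ is the product of the other players' strategies. This rule involves no utility other than $u_i$, and it does not change with $t$. Let $I$ be an interval of at least $T_0$ days, and let $\D=\frac1{|I|}\sum_{t\in I}p_{1,t}\otimes\cdots\otimes p_{m,t}$. For every $i$ and $\phi$,
\[
\E_{a\sim\D}\big[u_i(\phi(a_i);a_{-i})-u_i(a_i;a_{-i})\big]
=\frac1{|I|}\sum_{t\in I}\langle p_{i,t},\ r_{i,t}\circ\phi-r_{i,t}\rangle\le\eps .
\]
The equality expands $\D$ day by day, and the inequality is Theorem~\ref{thm:main}.
\end{proof}

The query, communication and running time bounds of~\cite{PR24} for normal-form games depend on the learner only through its regret bound and its cost per day, so Algorithm~\ref{algo:speed} may be substituted there. Their result for extensive-form games also uses the exponential form of the MWU weights for sampling, and we do not reprove it.

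\begin{thebibliography}{DDFG24}

\bibitem[BM07]{BM07}
Avrim Blum and Yishay Mansour.
\newblock From external to internal regret.
\newblock {\em Journal of Machine Learning Research}, 8:1307--1324, 2007.

\bibitem[CGLS12]{CGLS12}
Nicol\`o Cesa-Bianchi, Pierre Gaillard, G\'abor Lugosi, and Gilles Stoltz.
\newblock Mirror descent meets fixed share (and feels no regret).
\newblock In {\em Advances in Neural Information Processing Systems}, 2012. arXiv:1202.3323.

\bibitem[CMS07]{CMS07}
Nicol\`o Cesa-Bianchi, Yishay Mansour, and Gilles Stoltz.
\newblock Improved second-order bounds for prediction with expert advice.
\newblock {\em Machine Learning}, 66:321--352, 2007.

\bibitem[DDFG24]{DDFG24}
Yuval Dagan, Constantinos Daskalakis, Maxwell Fishelson, and Noah Golowich.
\newblock From external to swap regret 2.0: An efficient reduction for large action spaces.
\newblock In {\em ACM Symposium on Theory of Computing}, 2024. arXiv:2310.19786.

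\bibitem[FGMS25]{FGMS25}
Maxwell Fishelson, Noah Golowich, Mehryar Mohri, and Jon Schneider.
\newblock High-dimensional calibration from swap regret.
\newblock In {\em Advances in Neural Information Processing Systems}, 2025. arXiv:2505.21460.

\bibitem[FM26]{FM26}
Maxwell Fishelson and Mehryar Mohri.
\newblock High-dimensional online calibration from harmonic weights.
\newblock arXiv:2610.07740, 2026.

\bibitem[FV97]{FV97}
Dean P. Foster and Rakesh V. Vohra.
\newblock Calibrated learning and correlated equilibrium.
\newblock {\em Games and Economic Behavior}, 21:40--55, 1997.

\bibitem[HS98]{HS98}
Josef Hofbauer and Karl Sigmund.
\newblock {\em Evolutionary Games and Population Dynamics}.
\newblock Cambridge University Press, 1998.

\bibitem[HW98]{HW98}
Mark Herbster and Manfred K. Warmuth.
\newblock Tracking the best expert.
\newblock {\em Machine Learning}, 32:151--178, 1998.

\bibitem[HW01]{HW01}
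Mark Herbster and Manfred K. Warmuth.
\newblock Tracking the best linear predictor.
\newblock {\em Journal of Machine Learning Research}, 1:281--309, 2001.

\bibitem[KPMP26]{KPMP26}
Andreas Kontogiannis, Vasilis Pollatos, Panayotis Mertikopoulos, and Ioannis Panageas.
\newblock Efficient swap regret minimization in combinatorial bandits.
\newblock arXiv:2602.02087, 2026.

\bibitem[LW94]{LW94}
Nick Littlestone and Manfred K. Warmuth.
\newblock The weighted majority algorithm.
\newblock {\em Information and Computation}, 108(2):212--261, 1994.

\bibitem[Pen25]{Pen25}
Binghui Peng.
\newblock High dimensional online calibration in polynomial time.
\newblock In {\em IEEE Symposium on Foundations of Computer Science}, 2025. arXiv:2504.09096.

\bibitem[PR24]{PR24}
Binghui Peng and Aviad Rubinstein.
\newblock Fast swap regret minimization and applications to approximate correlated equilibria.
\newblock In {\em ACM Symposium on Theory of Computing}, 2024. arXiv:2310.19647.

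\bibitem[ZAFS24]{ZAFS24}
Brian Hu Zhang, Ioannis Anagnostides, Gabriele Farina, and Tuomas Sandholm.
\newblock Efficient $\Phi$-regret minimization with low-degree swap deviations in extensive-form games.
\newblock arXiv:2402.09670, 2024.

\bibitem[ZLZ18]{ZLZ18}
Lijun Zhang, Shiyin Lu, and Zhi-Hua Zhou.
\newblock Adaptive online learning in dynamic environments.
\newblock In {\em Advances in Neural Information Processing Systems}, 2018.

\end{thebibliography}

\end{document}
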